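\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsthm,amsmath}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ejem}[teo]{Example}

\def\M{{\cal M}}
\def\N{{\cal N}}
\def\um{{\cal U}_{\cal M}}
\def\un{{\cal U}_{\cal N}}
\def\OO{{\cal O}}
\def\g{{\cal G}}

\begin{document}

\title{Quotient and rectifiable distances in homogeneous spaces of a finite von Neumann algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\OO$ be a homogeneous space of the unitary group $\um$ of a finite von Neumann algebra. The $p$-norm of a trace gives rise to two distances in $\OO$: the distance $\dot d_p$ between fibers in $\um$, and the rectifiable distance $d_{\OO,p}$ of the quotient Finsler metric. Andruchow, Chiumiento and Larotonda proved that they are equal for $1<p<\infty$, and that they make $\OO$ a complete path metric space, carrying the quotient topology, when the isotropy group is closed in the $p$-norm. We give a short proof of this theorem, valid for $1\le p\le\infty$. The equality is obtained from the product rule and the compactness of an interval. No best approximants, differential equations or results on geodesics are used.
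\end{abstract}

\section{Introduction}

This note concerns the metric structure of a smooth homogeneous space $\OO\simeq\um/G$, where $\um$ is the unitary group of a von Neumann algebra $\M$ with a finite faithful trace. Measuring velocities with the $p$-norm gives a rectifiable distance $d_p$ in $\um$, and there are two ways to carry it to $\OO$. One may take the quotient of the distance, which gives $\dot d_p$. One may also take the quotient of the norm and then measure curves in $\OO$, which gives $d_{\OO,p}$. The main theorem of Andruchow, Chiumiento and Larotonda \cite[Theorem 4.11]{acl} states that $\dot d_p=d_{\OO,p}$ for $1<p<\infty$. It also states that, if $G$ is closed in the $p$-norm, this distance is complete and induces the quotient topology. We reprove all of it in Theorem \ref{main}. The partial results on minimal curves in \cite[Section 5]{acl} are a separate matter and are not discussed here.

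The difficulty lies in the inequality $\dot d_p\le d_{\OO,p}$. In \cite{acl}, following a method from \cite{alr}, a lift $\Gamma$ of a curve in $\OO$ is turned into an almost isometric lift in three steps. The velocity $\Gamma^*\dot\Gamma$ is projected onto the $L^p$ closure of the Lie algebra of $G$, by a nonlinear map whose continuity depends on uniform convexity. The resulting curve is approximated by a polygonal $w$. Finally, the equation $\dot uu^*=w$ is solved in $G$, by means of estimates for the inverse of the differential of the exponential map. The completeness of $\um$ is derived there from the minimality of one-parameter groups.

Larotonda \cite[Theorems 3.25 and 3.26]{lar19} extended the equality to general Lie groups and continuous Finsler metrics; for a recent application see \cite{lar26}. That proof also goes through almost isometric lifts, and the isotropy group is assumed to be regular, so that the equation above can be solved in it. For particular unitary orbits there is another method \cite{al,stiefel,pinching}: the given curve is followed approximately by a product of exponentials, and the error at the endpoint is then estimated and corrected.

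Our observation is that, since $\dot d_p$ obeys the triangle inequality, it suffices to work near one instant at a time, and there a \emph{constant} correction is enough. If $y$ is in the Lie algebra of $G$, then $\Gamma(t)e^{-ty}$ lifts the same curve as $\Gamma(t)$, and its speed is exactly $\|\Gamma^*\dot\Gamma-y\|_p$. The quotient speed is the infimum of these numbers. So there is no equation to solve and no endpoint to correct, and the local lifts need not even match.

The idea of correcting a lift on the right by a curve in $G$ comes from \cite{alr,acl}, and the passage from local estimates to a length estimate is a standard device of metric geometry \cite{bbi}. What we contribute is the shorter argument; in view of \cite{lar19}, we claim no novelty for the wider range of $p$.

Section \ref{s2} fixes the definitions. In Section \ref{s3} we check directly that $(\um,d_p)$ is complete. Section \ref{s4} contains the theorem, the path metric property and two examples.

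\section{Definitions and background}\label{s2}

Let $\tau$ be a finite faithful normal trace on $\M$, scaled so that $\tau(1)=1$. Normality is used only for completeness, which fails without it (Example \ref{nonnormal}). We write $\M_{sh}$ for the skew-hermitian elements and $\|\cdot\|=\|\cdot\|_\infty$ for the operator norm, and we put $\|a\|_p=\tau(|a|^p)^{1/p}$ for $p<\infty$. Throughout, $1\le p\le\infty$ is fixed and $1/p+1/q=1$. We take for granted the basic properties of these norms \cite[Section IX.2]{tak2}: for $a,b,c\in\M$,
$$
\|a^*\|_p=\|a\|_p\le\|a\|,\qquad \|bac\|_p\le\|b\|\,\|a\|_p\,\|c\|,
$$
\begin{equation}\label{dual}
\|a\|_p=\sup\{|\tau(ab)|:\ b\in\M,\ \|b\|_q\le1\}.
\end{equation}
In particular, multiplication by a unitary on either side preserves $\|\cdot\|_p$.

Curves are piecewise $C^1$ for the manifold structure, which in $\um$ is that of the operator norm. Velocities are allowed to vanish; Remark \ref{regular} shows that this does not affect the distances. The length of a curve $\Gamma$ in $\um$ is $L_p(\Gamma)=\int\|\dot\Gamma\|_p\,dt$, and $d_p(u,v)$ is the infimum of the lengths of the curves from $u$ to $v$. Left and right translations preserve $L_p$, and therefore $d_p$.

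Let $\OO$ be a Banach manifold on which $\um$ acts smoothly and transitively, in such a way that the maps $\pi_x(u)=u\cdot x$ are submersions. Fix $x\in\OO$. Let $G$ be its isotropy group, not necessarily connected, and let $\g=\ker(\pi_x)_{*1}\subset\M_{sh}$ be the Lie algebra of $G$. Thus $e^{ty}\in G$ for $y\in\g$ and $t\in\mathbb R$. A \emph{lift} of a curve $\gamma$ in $\OO$ is a curve $\Gamma$ in $\um$ with $\Gamma\cdot x=\gamma$. A submersion has smooth local sections, so a $C^1$ curve has a $C^1$ lift near each value of its parameter.

\subsection{Quotient metrics}

The quotient Finsler metric at a point $x'\in\OO$ is
$$
\|X\|_{x'}=\inf\{\|z\|_p:\ z\in\M_{sh},\ (\pi_{x'})_{*1}(z)=X\},\qquad X\in T_{x'}\OO.
$$
Note that $(\pi_{u\cdot x})_{*1}(z)=(\pi_x)_{*u}(zu)$ and $\ker(\pi_x)_{*u}=u\g$. Hence, if $\Gamma$ is a $C^1$ lift of $\gamma$, the elements $z$ that compete for $X=\dot\gamma$ are $(\dot\Gamma-\Gamma y)\Gamma^*$ with $y\in\g$, and
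\begin{equation}\label{speed}
\|\dot\gamma\|_\gamma=\inf_{y\in\g}\|\Gamma^*\dot\Gamma-y\|_p .
\end{equation}
This is a continuous function of $t$, because the distance to $\g$ is $1$-Lipschitz for the $p$-norm. Put $L_{\OO,p}(\gamma)=\int\|\dot\gamma\|_\gamma\,dt$. The two distances (a priori, pseudo-distances) to be compared are
\begin{align*}
d_{\OO,p}(x_0,x_1)&=\inf\{L_{\OO,p}(\gamma):\ \gamma\mbox{ joins }x_0\mbox{ to }x_1\},\\
\dot d_p(x_0,x_1)&=\inf\{d_p(u_0,u_1):\ u_0\cdot x=x_0,\ u_1\cdot x=x_1\}.
\end{align*}
Right translations by $G$ are isometries which act transitively on each fiber of $\pi_x$. So either one of $u_0,u_1$ may be prescribed in the last infimum:
\begin{equation}\label{fixed}
\dot d_p(u\cdot x,v\cdot x)=\inf_{g\in G}d_p(u,vg)=\inf_{g\in G}d_p(ug,v).
\end{equation}
Taking infima over $g,h\in G$ in $d_p(ug,wh)\le d_p(ug,v)+d_p(v,wh)$ now gives the triangle inequality for $\dot d_p$.

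\section{Completeness of $\um$}\label{s3}

The next proposition appears in \cite[Theorem 3.5]{acl} for $2\le p<\infty$, with a different constant. Its proof needs no information on which curves are minimal.

\begin{prop}\label{group}
For all $u,v\in\um$,
$$
\|u-v\|_p\le d_p(u,v)\le\frac{\pi}{2}\,\|u-v\|_p ,
$$
and the metric space $(\um,d_p)$ is complete.
\end{prop}

\begin{proof}
If $\Gamma$ joins $u$ to $v$, then $v-u=\int\dot\Gamma\,dt$, which gives the first inequality. By the Borel functional calculus, $u^*v=e^z$ with $z\in\M_{sh}$ and $\|z\|\le\pi$. The curve $ue^{tz}$, $0\le t\le1$, joins $u$ to $v$ and has length $\|z\|_p$. Since $|\theta|\le\frac\pi2|e^{i\theta}-1|$ on $[-\pi,\pi]$, the functional calculus of $z$ yields $\|z\|_p\le\frac\pi2\|e^z-1\|_p=\frac\pi2\|u-v\|_p$.

It remains to see that $\um$ is complete for the $p$-norm. A Cauchy sequence $(u_n)$ has an ultraweak cluster point $u$ in the unit ball of $\M$. By (\ref{dual}) and the normality of $\tau$, the $p$-norm is ultraweakly lower semicontinuous, so
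$$
\|u-u_n\|_p\le\sup_{m\ge n}\|u_m-u_n\|_p\longrightarrow0 .
$$
Moreover $\|u^*u-1\|_p=\|u^*u-u_n^*u_n\|_p\le2\|u-u_n\|_p$ for every $n$. Thus $u^*u=1$, and in the same way $uu^*=1$.
\end{proof}

\section{The rectifiable distance of $\OO$}\label{s4}

\subsection{Equality of the two distances}

The following lemma replaces the construction of almost isometric lifts.

\begin{lem}\label{key}
Every curve $\gamma:[a,b]\to\OO$ satisfies $\dot d_p(\gamma(a),\gamma(b))\le L_{\OO,p}(\gamma)$.
\end{lem}

\begin{proof}
By the triangle inequality we may assume that $\gamma$ is $C^1$. Let $\epsilon>0$ and $s\in[a,b]$, and let $\Gamma$ be a $C^1$ lift of $\gamma$ near $s$. By (\ref{speed}) there is $y\in\g$ such that
\begin{equation}\label{near}
\|\Gamma^*(t)\dot\Gamma(t)-y\|_p<\|\dot\gamma(t)\|_{\gamma(t)}+\epsilon
\end{equation}
at $t=s$. By continuity, (\ref{near}) holds on a relatively open interval $I_s\subset[a,b]$ containing $s$. The curve $\beta(t)=\Gamma(t)e^{-ty}$ also lifts $\gamma$ on $I_s$, and
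$$
\dot\beta=\Gamma\,(\Gamma^*\dot\Gamma-y)\,e^{-ty},
$$
so its speed is the left side of (\ref{near}). Hence, whenever $[t,t']\subset I_s$,
$$
\dot d_p(\gamma(t),\gamma(t'))\le L_p(\beta|_{[t,t']})\le L_{\OO,p}(\gamma|_{[t,t']})+\epsilon\,(t'-t).
$$
By compactness, $[a,b]$ can be divided into finitely many closed intervals, each contained in some $I_s$. Adding the corresponding inequalities gives $\dot d_p(\gamma(a),\gamma(b))\le L_{\OO,p}(\gamma)+\epsilon(b-a)$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{teo}\label{main}
Let $1\le p\le\infty$. Then $\dot d_p=d_{\OO,p}$. If $G$ is closed in $\um$ for the $p$-norm, then $(\OO,d_{\OO,p})$ is a complete metric space, and its topology is the quotient topology of $(\um,d_p)/G$.
\end{teo}

\begin{proof}
Lemma \ref{key} gives $\dot d_p\le d_{\OO,p}$. Taking $y=0$ in (\ref{speed}) gives $L_{\OO,p}(\Gamma\cdot x)\le L_p(\Gamma)$ for every curve $\Gamma$ in $\um$, whence $d_{\OO,p}\le\dot d_p$.

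The rest is the usual argument for quotients of metric groups (compare \cite[p.~109]{tak3}). Assume that $G$ is closed for the $p$-norm. If $\dot d_p(u\cdot x,v\cdot x)=0$, then $\inf_{g\in G}\|v^*u-g\|_p=0$ by (\ref{fixed}) and Proposition \ref{group}. Thus $v^*u\in G$, that is, $u\cdot x=v\cdot x$, and $\dot d_p$ is a distance.

By (\ref{fixed}), $\pi_x$ maps the open $d_p$-ball with center $u$ and radius $r$ \emph{onto} the open $\dot d_p$-ball with center $u\cdot x$ and radius $r$. So $\pi_x$ is a continuous open surjection for these metrics, and therefore a quotient map.

Finally, let $(x_n)$ be a Cauchy sequence in $\OO$. It suffices to find a convergent subsequence, so we may suppose that $\dot d_p(x_n,x_{n+1})<2^{-n}$. The property of balls just noted lets us choose, one after another, unitaries $u_n$ with $u_n\cdot x=x_n$ and $d_p(u_n,u_{n+1})<2^{-n}$. By Proposition \ref{group} they converge to some $u\in\um$, and then $x_n\to u\cdot x$.
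\end{proof}

\begin{rem}
The almost isometric lifts of \cite[Theorem 4.6]{acl} were not needed, but they come at no cost. In the proof of Lemma \ref{key}, multiply each local lift $\beta$ on the right by a constant element of $G$, so that it starts where the preceding one ends. The lengths do not change, and the result is a lift of $\gamma$ of length at most $L_{\OO,p}(\gamma)+\epsilon(b-a)$.
\end{rem}

\begin{rem}\label{regular}
In \cite{acl} smooth curves are required to have nonzero velocity. This leads to the same distances. Indeed, let $\Gamma$ be a curve in $\um$ and let $\eta>0$. For a fine enough partition $\{t_k\}$ we can write $\Gamma(t_{k+1})=\Gamma(t_k)e^{z_k}$, with $z_k\in\M_{sh}$ so small that $|\theta|\le(1+\eta)|e^{i\theta}-1|$ for $|\theta|\le\|z_k\|$. As in Proposition \ref{group},
$$
\|z_k\|_p\le(1+\eta)\|\Gamma(t_{k+1})-\Gamma(t_k)\|_p .
$$
So the arcs $\Gamma(t_k)e^{tz_k}$, $0\le t\le1$, form a curve with the same endpoints as $\Gamma$ and length at most $(1+\eta)L_p(\Gamma)$. Each arc is either constant or has nowhere vanishing velocity. The same holds for its image in $\OO$, according to whether or not $z_k\in\g$. Discarding the constant arcs, we see that the restriction leaves $d_p$ unchanged, and that the restricted version of $d_{\OO,p}$ is at most $\dot d_p$. It is also at least $d_{\OO,p}=\dot d_p$.
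\end{rem}

\subsection{$\OO$ as a path metric space}

The metric length $\ell_p(\gamma)$ of a continuous path in $(\OO,d_{\OO,p})$ is the supremum, over all partitions, of the sums $\sum_k d_{\OO,p}(\gamma(t_k),\gamma(t_{k+1}))$. For the sake of a full account we add the following fact, with the argument of \cite[Proposition 4.12]{acl}.

\begin{prop}
The number $d_{\OO,p}(x_0,x_1)$ is the infimum of $\ell_p(\gamma)$ over the continuous paths from $x_0$ to $x_1$. Thus, if $G$ is closed for the $p$-norm, $(\OO,\dot d_p)$ is a complete path metric space.
\end{prop}

\begin{proof}
Every such path has $\ell_p(\gamma)\ge d_{\OO,p}(x_0,x_1)$. If $\gamma$ is piecewise $C^1$, then $d_{\OO,p}(\gamma(t),\gamma(t'))\le L_{\OO,p}(\gamma|_{[t,t']})$ for $t<t'$. Hence $\gamma$ is continuous for $d_{\OO,p}$ and $\ell_p(\gamma)\le L_{\OO,p}(\gamma)$. The infimum of the right side is $d_{\OO,p}(x_0,x_1)$. The last assertion follows from Theorem \ref{main}.
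\end{proof}

\subsection{Examples}

\begin{ejem}
Let $\OO=\um/\un$, where $\N\subset\M$ is a unital von Neumann subalgebra. Proposition \ref{group}, applied to $\N$, shows that $\un$ is complete for the $p$-norm, hence closed in $\um$. So $\OO$ is a complete path metric space for every $1\le p\le\infty$. This covers the unitary orbit of a projection $e$, for which $\N=\{e\}'\cap\M$.
\end{ejem}

\begin{ejem}\label{nonnormal}
Normality of the trace, which is tacit in \cite{acl}, cannot be dropped from the completeness assertion. Let $\M=\ell^\infty$, let $\omega$ be a free ultrafilter, and put
$$
\tau(a)=\frac12\sum_{k\ge1}2^{-k}a_k+\frac12\lim_\omega a_k .
$$
This is a faithful trace. Take $\OO=\um$, $G=\{1\}$ and $p<\infty$. Let $u_n$ equal $-1$ in the first $n$ coordinates and $1$ in the others. The sequence $(u_n)$ is Cauchy for the $p$-norm. Its only possible limit is the coordinatewise limit $-1$, but $\|u_n+1\|_p^p\ge2^{p-1}$ for all $n$.
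\end{ejem}

\end{document}
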